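\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\GNP}{\mathrm{GNP}}
\newcommand{\Bx}{\mathrm{Box}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\fr}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
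\newtheorem{examples}[theorem]{Examples}

\begin{document}

\title[Generic Newton polygons]{Generic Newton polygons of exponential sums and a rearranged Stickelberger formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11T23, 14F30, 14G15}

\begin{abstract}
Let $\delta$ be the convex hull of $n$ linearly independent vectors of $\Z^n$, and let $J$ be any set of lattice points of $\delta$ containing the vertices. For all but finitely many primes $p$ we determine every slope of the generic Newton polygon of the exponential sums supported on $J$. The answer is Stickelberger's formula, with multiplication by $p$ replaced by an explicit order-preserving rearrangement of it. Nothing is assumed about the lattice or the monoid generated by $J$, or about the residue class of $p$.

We deduce, for every integral polytope whose origin-less facets are simplices, a necessary and sufficient combinatorial condition for the generic Newton polygon to equal the Hodge polygon at a large prime. This solves the problem of Adolphson and Sperber for these polytopes, up to finitely many primes. We also obtain the generic Newton polygon of toric hypersurfaces whose Newton polytope is a simplex, and of every monomial deformation of a Fermat hypersurface. Finally we exhibit a sign obstruction which shows that the generic Newton polygon need not tend to the Hodge polygon, even when the exponents generate the monoid of the cone.
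\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $\Delta\subset\R^n$ be an $n$-dimensional integral polytope containing the origin, and let $J\subseteq\Delta\cap\Z^n$ contain the nonzero vertices. Fix a nontrivial additive character $\psi$ of $\F_p$. To $f=\sum_{j\in J}a_jx^j$ over $\F_q$ one attaches
\[
S_k^*(f)=\sum_{x\in(\F_{q^k}^*)^n}\psi(\Tr_{\F_{q^k}/\F_p}f(x)),
\qquad
L^*(f,T)=\exp\sum_{k\ge1}S_k^*(f)\frac{T^k}{k}.
\]
Call $f$ \emph{regular} if for every origin-less face $\tau$ of $\Delta$ the polynomial $f_\tau=\sum_{j\in\tau}a_jx^j$ has no critical point in $(\overline\F_q^*)^n$. The following facts are our starting point.

\begin{theorem}\label{T:basic}
Let $f$ be regular.
\begin{enumerate}
\item (Adolphson--Sperber \cite{AS89}) The function $L^*(f,T)^{(-1)^{n-1}}$ is a polynomial of degree $n!\,\mathrm{Vol}(\Delta)$. Its $q$-adic Newton polygon $\NP(f)$ lies on or above the Hodge polygon $\HP(\Delta)$.
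\item (Wan \cite{Wan93}, \cite[Theorem 3.1]{Wan04}) One has $\NP(f)=\HP(\Delta)$ if and only if $\NP(f_\delta)=\HP(\mathrm{conv}(0,\delta))$ for every origin-less facet $\delta$.
\end{enumerate}
\end{theorem}

By Grothendieck's specialization theorem, $\NP(f)$ takes its lowest value $\GNP(J,p)$ on a dense open set of coefficients. We say that $p$ is \emph{ordinary for $J$} if $\GNP(J,p)=\HP(\Delta)$. The basic problems are to decide which primes are ordinary, and to find the polygon at the other primes.

Let $D(\Delta)$ be the common denominator of the weights $\min\{c\ge0: u\in c\Delta\}$ of the lattice points $u$ in the cone over $\Delta$. For $J=\Delta\cap\Z^n$, Adolphson and Sperber conjectured that all primes $p\equiv1\bmod D(\Delta)$ are ordinary. Wan \cite{Wan93,Wan04} proved this for $n\le3$, disproved it for $n\ge4$, and showed that a larger modulus gives a sufficient condition. Zhu \cite{Zhu12} studied the limit of the polygon as $p\to\infty$, chiefly for simplicial origin-less facets, assuming that $J$ generates all but finitely many lattice points of the cone. Recently Ren \cite{Ren26} found the limits of the slopes below $1$ for $J=\Delta\cap\Z^n$, with no such assumption.

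Theorem \ref{T:basic}(2) reduces the first problem to the case in which $J$ lies in one facet. When that facet is a simplex we compute the whole polygon exactly.

Let $v_1,\dots,v_n\in\Z^n$ be linearly independent, let $\delta$ be their convex hull, and let $\{v_1,\dots,v_n\}\subseteq J\subseteq\delta\cap\Z^n$. Coordinates will refer to the basis $(v_i)$. For $u=\sum u_iv_i$ put
\[
w(u)=\sum u_i,\qquad \fr{u}=\sum\fr{u_i}v_i,
\]
where $\fr{u_i}$ is the fractional part. Choose $m\ge3$ with $m\Z^n\subseteq\sum\Z v_i$. For $S\subseteq\{1,\dots,n\}$ put
\[
\Lambda_S=\sum_{i\in S}\Z v_i,\qquad J_S=J\cap\Q\Lambda_S,\qquad
B_S=\{u\in\tfrac1m\Lambda_S:\ 0<u_i<1\text{ for }i\in S\}.
\]
Let $\Bx(\delta)=\Z^n\cap\bigcup_SB_S$ be the set of lattice points of the half-open parallelepiped. The slopes of $\HP(\mathrm{conv}(0,\delta))$ are the numbers $w(u)$, $u\in\Bx(\delta)$.

Join $i,i'\in S$ by an edge if $j_ij_{i'}\ne0$ for some $j\in J_S$. This graph defines the \emph{components} of $S$, and $S$ is \emph{connected} if it has exactly one. For connected $S$, a \emph{packet} is a nonempty intersection of $B_S$ with a coset of $\Z J_S$. List each packet in order of increasing $w$, breaking ties in any fixed way. For $r\in(\Z/m)^*$ the map $u\mapsto\fr{ru}$ carries a packet $P$ bijectively onto a packet $\fr{rP}$. Define
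\[
u\longmapsto r*u\quad\text{to be the order-preserving bijection }P\to\fr{rP}.
\]
If $S$ has components $S_1,\dots,S_c$, write $u\in B_S$ as $\sum u^{(l)}$ with $u^{(l)}\in B_{S_l}$, and put $r*u=\sum r*u^{(l)}$. This defines an action of $(\Z/m)^*$ on $\Bx(\delta)$ (Lemma \ref{L:action}).

\begin{theorem}\label{T:main}
Let $\delta$ and $J$ be as above. For all but finitely many primes $p$, the slopes of $\GNP(J,p)$, with multiplicity, are
\[
s_p(u)=\frac1e\sum_{i=0}^{e-1}w(p^i*u),\qquad u\in\Bx(\delta),
\]
where $e$ is the order of $p$ modulo $m$.
\end{theorem}

\begin{theorem}\label{T:ordinary}
Let $\Delta$ be an $n$-dimensional integral polytope containing the origin whose origin-less facets are simplices. Let $J\subseteq\Delta\cap\Z^n$ contain the nonzero vertices. A sufficiently large prime $p$ is ordinary for $J$ if and only if
\[
w(p*u)=w(u)\qquad\text{for all }u\in\Bx(\delta)
\]
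for every origin-less facet $\delta$, the action being that defined by $J\cap\delta$.
\end{theorem}

This identifies the modulus which governs the problem. Let $I(J)$ be the least common multiple, over the origin-less faces $\tau$, of the exponents of the finite groups $(\Z^n\cap\R\tau)/\Z(J\cap\tau)$.

\begin{corollary}\label{C:modulus}
In Theorem \ref{T:ordinary}, whether a large prime $p$ is ordinary depends only on $p\bmod I(J)$, and large primes $p\equiv1\bmod I(J)$ are ordinary. Suppose that $J\cap\tau$ affinely generates the lattice points in the affine span of each origin-less face $\tau$. Then a large prime is ordinary if and only if $p\equiv1\bmod D(\Delta)$.
\end{corollary}

\begin{corollary}\label{C:hyper}
The following hold for all but finitely many $p$.
\begin{enumerate}
\item Let $\Sigma\subset\R^n$ be an integral $n$-simplex, and let $f$ be generic with support in a given set of lattice points of $\Sigma$ containing the vertices. The nontrivial factor of the zeta function of $\{f=0\}\subset\G_m^n$ has slopes $s_p(u)-1$, where $u$ runs over $\Bx(\{1\}\times\Sigma)\smallsetminus\{0\}$.
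\item Let $m,n\ge3$, let $v_i$ be $m$ times the $i$-th standard basis vector, and let $J$ be any set of exponents of monomials of degree $m$ containing the $v_i$. The primitive cohomology of the generic hypersurface in $\PP^{n-1}$ with support $J$ has slopes $s_p(u)-1$, where $u\in B_{\{1,\dots,n\}}$ and $w(u)\in\Z$.
\end{enumerate}
\end{corollary}

\begin{examples}
(a) If $J$ consists of the vertices, packets are single points and $p*u=\fr{pu}$. Theorem \ref{T:main} is then Stickelberger's formula for diagonal sums.

(b) Take $f=a_1x^5+a_2y^5+a_3x^4y$. In standard coordinates the packets in $B_{\{1,2\}}$ are $P_c=\{(i,j):1\le i,j\le4,\ i+j\equiv c\bmod5\}$. The weights of $P_2$ are $\frac25,\frac75,\frac75$, and those of $P_3$ are $\frac35,\frac35,\frac85$. For $p\equiv-1\bmod5$ each of these two packets gives the slopes $\frac12,1,\frac32$. When $a_3=0$ the six corresponding slopes all equal $1$.
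\end{examples}

One might expect the same recipe to give the limiting polygon when $J$ also has points of weight less than $1$. It does not, because of a sign.

\begin{proposition}\label{P:sign}
Let $f=x^3+xy^3+a_0x+a_1xy+a_2xy^2$. The exponents of $f$ generate all lattice points of their cone, and $1$ is not a slope of the Hodge polygon. But if $p\equiv-1\bmod9$ and $q$ is an odd power of $p$, then $1$ is a slope of $\NP(f)$ for all $a_0,a_1,a_2\in\F_q$. Hence neither the generic polygon nor the polygon of any fixed $f$ over $\Q$ tends to the Hodge polygon.
\end{proposition}

Thus the limit assertions of \cite[Theorems 1.6, 1.9 and 1.10]{Zhu12} fail for general $J$. The example omits the lattice points $(2,0)$ and $(2,1)$, so it says nothing about the case $J=\Delta\cap\Z^n$. We use no result of \cite{Zhu12}.

\begin{remark}
\begin{enumerate}
\item Averages of Hodge polygons over Frobenius orbits are classical lower bounds. See \cite{AS93}, and compare the $\mu$-ordinary polygon in \cite{Wed99}. Blache \cite{Bla26} proves that such a bound is attained generically for abelian covers of the line. Our task is to find the pieces over which one must average, and to prove equality in every dimension and for every support.
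\item Expanding around a diagonal polynomial, and isolating a leading coefficient that does not depend on $p$, is the idea of Zhu \cite{Zhu03,Zhu12}; it is also used in \cite{Ren26}. Those papers look for such a coefficient by combinatorics. Here its existence comes from complex monodromy. The Fourier description that we use is standard in the theory of $A$-hypergeometric systems \cite{GKZ90}. For a single deforming monomial the local systems are those of \cite{BH89,Kat09}.
\item We do not treat facets that are not simplices, and we do not determine the finitely many excluded primes. When $J$ does not lie in one facet, we decide which primes are ordinary but do not compute the polygon at the others.
\end{enumerate}
\end{remark}

\noindent{\bf Plan of the article.}
Section \ref{S:packets} contains two lemmas on packets. Section \ref{S:fermat} factors the $L$-function and realizes each packet in the cohomology of a deformation of a Fermat hypersurface. Sections \ref{S:monodromy} and \ref{S:leading} take place in characteristic zero. We show that monodromy moves flat subspaces into general position with respect to the Hodge filtration, and we deduce that certain Taylor series have leading terms of a very simple shape. In Section \ref{S:proof} these leading terms are shown to survive every iterate of Frobenius, and the results above follow.

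\section{Packets: a toolbox}\label{S:packets}

\begin{lemma}\label{L:action}
The rule $(r,u)\mapsto r*u$ is an action of $(\Z/m)^*$ on each $B_S$, and $r*u\equiv ru\bmod\Z J_S$. In particular it preserves $\Bx(\delta)$. If $(r-1)u\in\Z J_S$, then $r*u=u$.
\end{lemma}

\begin{proof}
The maps $u\mapsto\fr{ru}$ define an action on $B_S$. They respect congruence modulo $\Z J_S$, since $\Lambda_S\subseteq\Z J_S$. So for connected $S$ they permute the packets. A composite of order-preserving bijections is order-preserving, and the only one from a packet to itself is the identity. This proves the lemma for connected $S$. In general the components $S_l$ are connected and $\Z J_S=\bigoplus_l\Z J_{S_l}$, so we may argue one component at a time.
\end{proof}

For $u\in\frac1m\Lambda_S$ write $y^{mu}=\prod_{i\in S}y_i^{mu_i}$, and put
\[
F_S=F_{S,a}=\sum_{j\in J_S}a_jy^{mj}.
\]
This is a form of degree $m$. Let $a^0$ be the point with $a_j=1$ at the vertices and $a_j=0$ elsewhere, so that $F_{S,a^0}=\sum y_i^m$. Connectedness will be used only through the next lemma.

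\begin{lemma}\label{L:dual}
Let $S$ be connected. The closure $\mathcal D$ of the set of $a\in\C^{J_S}$ for which $F_{S,a}$ has a critical point in $(\C^*)^S$ is an irreducible hypersurface.
\end{lemma}

\begin{proof}
The pairs $(y,a)$ with $y$ critical for $F_{S,a}$ form a vector bundle over $(\C^*)^S$ of total dimension $|J_S|$. By homogeneity, the nonempty fibres of its projection to $\C^{J_S}$ have dimension at least $1$. It suffices to find one point at which the fibre has a one-dimensional tangent space.

Put $y_i^m=\exp\xi_i$ and choose $a$ so that
\[
F_{S,a}=\sum_{j\in J_S}\Bigl(\sum_ij_i\exp\xi_i-\exp\sum_ij_i\xi_i\Bigr).
\]
The point $\xi=0$ is critical. Since $\sum_ij_i=1$, the Hessian there is
\[
\sum_{j\in J_S}\ \sum_{i<i'}j_ij_{i'}(\xi_i-\xi_{i'})^2 .
\]
All $j_i$ are nonnegative and $S$ is connected. So this real form is semidefinite, and its kernel is the line on which all $\xi_i$ are equal.
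\end{proof}

\section{Reduction to deformations of Fermat hypersurfaces}\label{S:fermat}

Let $p\nmid m$. Fix $\ell\neq p$ and an isomorphism $\overline\Q_\ell\simeq\overline\Q_p$, and identify $m$-th roots of unity in $\overline\F_p$ with their Teichm\"uller lifts. Slopes are unchanged by extension of the ground field, so we take $q\equiv1\bmod m$. Groups act on cohomology by pullback. For $u\in\frac1m\Lambda_S$ let $\chi_u$ be the character $\zeta\mapsto\zeta^{-mu}$ of $\mu_m^S$.

\subsection{Factorization of the $L$-function}
Assume that each $F_S$ with $S\ne\emptyset$ has no critical point except $0$. This is an open condition on $a$, and it holds at $a^0$. By Deligne \cite[\S8]{Del74}, the compactly supported cohomology of $\mathcal L_\psi(F_S)$ on $\A^S_{\overline\F_p}$ is concentrated in degree $|S|$. Denote it by $E_S$.

The group $\Gamma_S=\bigcap_{j\in J_S}\ker\chi_j$ preserves $F_S$, and its character group is $\frac1m\Lambda_S/\Z J_S$. Let $E_S(\beta)$ be the eigenspace belonging to a coset $\beta$. If $S$ has components $S_l$, then $F_S=\sum F_{S_l}$ and $\Gamma_S=\prod\Gamma_{S_l}$. The K\"unneth formula gives
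\begin{equation}\label{E:kunneth}
E_S(\beta)=\bigotimes_lE_{S_l}(\beta_l),\qquad\beta=(\beta_l)_l .
\end{equation}

The substitution $x^u=y^{mu}$, $u\in\Z^n$, is an \'etale isogeny of tori with kernel $\Gamma=\bigcap_{u\in\Z^n}\ker\chi_u$. It turns $f$ into $F_{\{1,\dots,n\}}$. Apply inclusion and exclusion to the coordinate subspaces of $\A^n$, and take $\Gamma$-invariants. This gives
\begin{equation}\label{E:factor}
L^*(f,T)^{(-1)^{n-1}}=\prod_S\det(1-T\,\Fr\mid E_S^\Gamma),
\qquad E_S^\Gamma=\bigoplus_{\beta\subseteq\Z^n}E_S(\beta).
\end{equation}
Theorem \ref{T:main} will therefore follow from the next statement.

\begin{theorem}\label{T:packet}
Let $S$ be connected, let $\beta\in\frac1m\Lambda_S/\Z J_S$, and put $P=B_S\cap\beta$. For all large $p$, and all $a$ in a dense open set, the slopes of $E_S(\beta)$ are the numbers $s_p(u)$, $u\in P$.
\end{theorem}

\subsection{Passage to projective hypersurfaces}

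\begin{lemma}\label{L:proj}
Let $\widetilde F$ be a form of degree $m$ in $N\ge3$ variables over $\F_q$ defining a smooth hypersurface $X$. Let $\widetilde\Gamma\subseteq\mu_m^N$ be a subgroup which preserves $\widetilde F$ and contains the diagonal $\mu_m$. If $\chi$ is a character of $\widetilde\Gamma/\mu_m$, then Frobenius has the same eigenvalues on the $\chi$-eigenspaces of $H^N_c(\A^N,\mathcal L_\psi(\widetilde F))$ and of $H^{N-2}_\prim(X)(-1)$.
\end{lemma}

\begin{proof}
Let $\zeta\in\widetilde\Gamma$, and let $X_\zeta$ be the set of fixed points of $\zeta^{-1}\Fr$ on $X$. Summing over lines through the origin gives
\[
\frac1m\sum_{\epsilon\in\mu_m}\ \sum_{y^q=\epsilon\zeta y}\psi(\Tr\,\widetilde F(y))
=1+q|X_\zeta|-|\PP^{N-1}(\F_q)|
=q\bigl(|X_\zeta|-|\PP^{N-2}(\F_q)|\bigr).
\]
The same holds over every extension of $\F_q$. By the trace formula, the operators $\zeta^{-1}\Fr^k$ have equal traces on the $\mu_m$-invariants of the first space and on the second space. Now project to $\chi$.
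\end{proof}

The trace formula also shows that these eigenvalues may be computed in the crystalline cohomology of $X$.

Until the end of the proof of Theorem \ref{T:packet}, fix $S$ and $\beta$ as in that theorem and put $d=|S|$. Since $m\ge3$, there are $b_1,b_2\in\frac1m\Z\smallsetminus\Z$ with $w(\beta)+b_1+b_2\equiv0\bmod\Z$. Consider
\[
X_a:\quad F_{S,a}(y)+z_1^m+z_2^m=0\qquad\text{in }\PP^{d+1},
\]
with the group $\widetilde\Gamma=\Gamma_S\times\mu_m^2$ and its character $\chi=\chi_{(\beta,b_1,b_2)}$. For $r\in(\Z/m)^*$ put
\[
P_r=\fr{rP},\qquad c_r=\fr{rb_1}+\fr{rb_2}-1 .
\]
In the K\"unneth formula the variable $z_i$ contributes the Gauss sum
\[
-\sum_{t\in\F_q^*}\omega(t)^{(q-1)b_i}\psi(\Tr\,t),
\]
where $\omega$ is the Teichm\"uller character. By Stickelberger's theorem its $q$-adic order would be the average of $\fr{-p^kb_i}$ if the eigencharacter were $\zeta^{mb_i}$. Our eigencharacter is $\zeta^{-mb_i}$, so $b_i$ is to be replaced by $-b_i$ in this sum, and the order is $\frac1e\sum_{k<e}\fr{p^kb_i}$. Lemma \ref{L:proj} therefore gives
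\begin{equation}\label{E:shift}
\text{slopes of }E_S(\beta)=\bigl(\text{slopes of }H^d(X_a)(\chi)\bigr)-\frac1e\sum_{i=0}^{e-1}c_{p^i}.
\end{equation}

\subsection{A basis near the Fermat point}
Let $K=\Q(\mu_m)\subset\C$, and let $U\subset\A_K^{J_S}$ be the affine open set over which $X_a$ is smooth. Let $\cH_r$ be the $\chi^r$-part of the relative de Rham cohomology in degree $d$, with its Gauss--Manin connection and Hodge filtration $\Fil$.

The primitive cohomology of the Fermat hypersurface $X_{a^0}$ is a sum of lines with distinct characters $\chi_{\tilde u}$ of $\mu_m^{d+2}$. Here $\tilde u$ has coordinates in $\frac1m\Z\cap(0,1)$ and $w(\tilde u)\in\Z$, and the line has Hodge type $(w(\tilde u)-1,\,d+1-w(\tilde u))$. See \cite{Gri69} and \cite[\S7]{Del82}. So the fibre of $\cH_r$ at $a^0$ has a basis of eigenvectors $e_u$, $u\in P_r$, where $e_u$ has Hodge degree
\[
\eta(u)=w(u)+c_r .
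\]
In particular $E_S(\beta)=0$ if $P$ is empty. We assume from now on that $\rho=|P|>0$.

The group $\mu_m^{d+2}$ acts on the whole family. It fixes $a^0$ and acts diagonally on the coordinates $t=a-a^0$. Extend $e_u$ to a section of $\Fil^{\eta(u)}\cH_r$, and average so that the extension is again an eigenvector. The resulting sections, still written $e_u$, form a basis near $a^0$ which is adapted to the Hodge filtration. Let
\[
Y_r(t)\in\mathrm{GL}_\rho(K[[t]]),\qquad Y_r(0)=1,
\]
be the matrix whose columns are horizontal sections written in this basis. It converges near $t=0$ over $\C$.

\section{Monodromy and transversality}\label{S:monodromy}

Let $V_r$ be the complex fibre of $\cH_r$ at $a^0$. Let $G_r\subseteq\mathrm{GL}(V_r)$ be the Zariski closure of the image of $\pi_1(U(\C),a^0)$. A \emph{pseudo-reflection} is an automorphism $T$ such that $T-1$ has rank one.

\begin{proposition}\label{P:irred}
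The group $G_r$ is irreducible and contains a pseudo-reflection.
\end{proposition}

\begin{proof}
Work over $\C$. The map $\phi:\A^S\to\A^{J_S}$, $y\mapsto(y^{mj})_j$, is finite. On the torus it is a Galois cover of its image, with group $\Gamma_S$. Hence the $D$-module $\phi_+\mathcal O$ is the minimal extension of its generic part, and each of its $\Gamma_S$-eigenspaces $\mathcal N$ is a simple regular holonomic module of generic rank one on the cone $\phi(\A^S)$. By homogeneity $\mathcal N$ is monodromic, that is, the Euler field acts locally finitely.

The Fourier transform $\widehat{\mathcal N}$ is again simple. For monodromic modules the Fourier transform preserves regularity and the characteristic cycle \cite[\S7]{Bry86}, \cite[\S3]{HK84}. The conormal variety of $\phi(\A^S)$ occurs in this cycle with multiplicity one. By biduality it is the conormal variety of the hypersurface $\mathcal D$ of Lemma \ref{L:dual}.

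The Fourier transform of $\phi_+\mathcal O$ is the top relative cohomology of the polynomial de Rham complex in $y$, twisted by $\exp F_{S,a}$. For a smooth form $\widetilde F$ of degree $m$, the $\mu_m$-invariant part of this twisted cohomology is the primitive de Rham cohomology of the hypersurface. This isomorphism respects connections and diagonal symmetries \cite{Kat68,Gri69}. Apply it to $\widetilde F=F_S+z_1^m+z_2^m$. On an eigenspace the variables $z_i$ contribute constant lines. So $\cH_r\simeq\widehat{\mathcal N}|_U$ for one of the eigenspaces $\mathcal N$.

It follows that $\cH_r$ is an irreducible regular connection, and that $\widehat{\mathcal N}$ is its minimal extension. For a minimal extension, the multiplicity of the conormal variety of a divisor is the rank of $T-1$, where $T$ is the local monodromy. So the local monodromy around $\mathcal D$ is a pseudo-reflection.
\end{proof}

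We use two theorems of Deligne. First, the identity component $G_r^0$ is semisimple \cite[4.2.9]{Del71}. Second, on a smooth complex algebraic variety, the isotypic components of the local system underlying a polarizable complex variation of Hodge structure are subvariations, and an irreducible local system carries at most one such variation up to a shift of the indices \cite[1.13]{Del87}.

An automorphism of $\C$ with $\zeta\mapsto\zeta^{r'}$ on $\mu_m$ acts on Betti cohomology. It gives a semilinear bijection
\begin{equation}\label{E:galois}
V_r\to V_{rr'},\qquad \C e_u\mapsto\C e_{\fr{r'u}},
\end{equation}
which commutes with monodromy. So either all $G_r$ are finite or all are infinite. In the infinite case we call the isotypic components of $V_r$ under $G_r^0$ the \emph{blocks}. The map \eqref{E:galois} sends blocks to blocks, so their number $b$ does not depend on $r$.

\begin{proposition}\label{P:blocks}
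If $G_r$ is finite, then $w$ is constant on $P_r$. Otherwise the following hold.
\begin{enumerate}
\item The blocks are subvariations on a finite cover of $U$, and they all have the same Hodge numbers.
\item The stabilizer in $G_r$ of a block $W$ acts on $W$ through a group containing $\mathrm{SL}(W)$, $\mathrm{Sp}(W)$ or $\mathrm O(W)$. In the last two cases the form can be chosen so that every $\Fil^iW$ is isotropic or coisotropic.
\end{enumerate}
\end{proposition}

\begin{proof}
A local system with finite monodromy carries a variation of a single Hodge type. Since $V_r$ is irreducible, the first assertion follows from uniqueness.

Let $G_r$ be infinite, and pass to the connected finite cover on which the monodromy is dense in $G_r^0$. There the blocks are subvariations. They are permuted transitively by $\pi_1(U(\C))$, and Hodge numbers are constant along paths. This proves (1).

The group $G_r^0$ is semisimple and nontrivial, so its irreducible constituents in $V_r$ have dimension at least $2$. A pseudo-reflection $T\in G_r$ therefore cannot move a block to another block. So it acts as a pseudo-reflection on some block $W$. By transitivity it suffices to treat this block.

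Write $W=W'\otimes W''$, where $G_r^0$ acts irreducibly on $W'$ and trivially on $W''$. Since $T$ normalizes $G_r^0$, we have $T|_W=T'\otimes T''$. Suppose that $\dim W''\ge2$. For each $x\ne0$ in $W'$, the hyperplane fixed by $T$ contains a nonzero vector $x\otimes x''$. Thus every vector is an eigenvector of $T'$, and $T'$ is scalar. Likewise $T''$ is scalar, which is absurd. So $G_r^0$ is irreducible on $W$.

An irreducible semisimple Lie algebra normalized by a pseudo-reflection is $\mathfrak{sl}(W)$, $\mathfrak{sp}(W)$ or $\mathfrak{so}(W)$. This is due to Kazhdan--Margulis, Gabber and Beukers--Heckman; see \cite[Theorem 1.4]{Kat90}. In the last case $\dim W\ge3$ and $T$ is a similitude fixing a hyperplane pointwise. So $T$ is an orthogonal reflection, and we obtain all of $\mathrm O(W)$. Finally, the invariant form is an isomorphism $W\simeq W^\vee$ of irreducible local systems on the cover. It respects Hodge filtrations up to a shift, so $(\Fil^iW)^\perp=\Fil^{c-i}W$ for some $c$.
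\end{proof}

Two subspaces are \emph{transversal} if their intersection has the least dimension that their dimensions allow.

\begin{lemma}\label{L:transversal}
Let $W$ be a block and let $Q\subseteq W$ be any subspace. For $t$ near $0$ and outside a proper analytic subset, the parallel transport $Q(t)$ is transversal in $W(t)$ to every $\Fil^iW(t)$.
\end{lemma}

\begin{proof}
Fix $i$ and put $F=\Fil^iW$. Transversality fails on a closed analytic subset of the universal cover of $U(\C)$, which is connected. So it is enough to find a monodromy element $g$ stabilizing $W$ with $gQ$ transversal to $F$. This condition on $g$ is Zariski open. By Proposition \ref{P:blocks} we may therefore look for $g$ in $\mathrm{SL}(W)$, $\mathrm{Sp}(W)$ or $\mathrm O(W)$. The first case is clear.

In the other cases, passing to orthogonal complements allows us to assume that $F$ is isotropic. After enlarging or shrinking $Q$ we may assume $\dim Q+\dim F=\dim W$. By openness we may replace $Q$ by any point in the closure of its orbit, and so by a subspace fixed by a Borel subgroup. Such a subspace is isotropic or coisotropic. Since $\dim Q\ge\frac12\dim W$, it is coisotropic, and it has an isotropic complement. By Witt's theorem some $g$ carries this complement to $F$.
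\end{proof}

\section{Leading terms independent of $p$}\label{S:leading}

For $0\le k\le\rho$, let $\eta_r(k)$ be the sum of the $k$ smallest values of $\eta$ on $P_r$. For a $k$-element subset $I\subseteq P_r$ put $e_I=\bigwedge_{u\in I}e_u$. Let $\Pi_r$ be the projector which fixes $e_I$ if $\sum_{u\in I}\eta(u)=\eta_r(k)$ and kills it otherwise.

In this section the groups $G_r$ are infinite and $k$ is a multiple of $b$. Call $I$ \emph{balanced} if the span $Q_I\subseteq V_r$ of the $e_u$, $u\in I$, is a direct sum of subspaces of dimension $k/b$, one in each block. The characters of the $e_u$ are distinct, so the spaces $Q_I$ are exactly the $k$-dimensional subspaces stable under $\mu_m^{d+2}$.

\begin{proposition}\label{P:leading}
\begin{enumerate}
\item Each $P_r$ has a balanced subset. If $I\subseteq P_r$ is balanced, then so is $\fr{r'I}\subseteq P_{rr'}$.
\item There are positive integers $(n_j)_{j\in J_S}$ with the following property. Substitute $t_j=s^{n_j}$. For every $r$ and every balanced $I\subseteq P_r$,
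\begin{equation}\label{E:leading}
\Pi_r\cdot{\textstyle\bigwedge^k}Y_r(s)\cdot e_I=\gamma\,s^\nu e_{I^+}+O(s^{\nu+1})
\end{equation}
for some $\gamma\in K^*$, some $\nu\ge0$ and some balanced $I^+\subseteq P_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group $\mu_m^{d+2}$ acts on the family and fixes $a^0$. So it normalizes $G_r$ and permutes the blocks. Choose one block in each orbit. In it, choose a subspace of dimension $k/b$ which is stable under the stabilizer of the block; this is possible since the stabilizer is finite abelian. The sum of the translates of these subspaces is stable under $\mu_m^{d+2}$, so it is $Q_I$ for a balanced $I$. The second assertion follows from \eqref{E:galois}.

(2) Put $R(t)=\Pi_r\cdot\bigwedge^kY_r(t)\cdot e_I$, and write $Q_I=\bigoplus Q_l$ according to the blocks $W_l$. By Lemma \ref{L:transversal}, for general small $t$ each $Q_l(t)$ is transversal to the Hodge filtration of $W_l(t)$. All blocks have the same Hodge numbers, and all $Q_l$ have the same dimension. So $Q_I(t)$ is transversal to every $\Fil^i\cH_r$.

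Use the basis $e_u$ to identify $\cH_r$ with $\gr\,\cH_r$. The nonzero component of lowest degree in the Pl\"ucker vector of $Q_I(t)$ is a Pl\"ucker vector of $\gr\,Q_I(t)$. By transversality its degree is $\eta_r(k)$. Hence for general $t$ the vector $R(t)$ is nonzero and represents
\[
\gr\,Q_I(t)=\bigoplus_l\gr\,Q_l(t),\qquad \gr\,Q_l(t)\subseteq\gr\,W_l(t).
\]

There are finitely many series $R$, and the support of each has finitely many minimal elements for the componentwise order. Choose $(n_j)$ so that each $R$ has a unique monomial of lowest weighted degree $\nu$. Let $R_0\ne0$ be the coefficient of this monomial.

Then $R_0=\lim_{s\to0}s^{-\nu}R(s)$ is the Pl\"ucker vector of a subspace $Q^+$, which is a limit of the spaces $\gr\,Q_I(t)$ as $t\to0$. So $Q^+$ is a direct sum of subspaces of dimension $k/b$ of the spaces $\gr\,W_l(0)$. At $t=0$ our identification is the one given by the Hodge decomposition, so $\gr\,W_l(0)=W_l$.

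The sections $e_u$, the horizontal sections through the $e_u(0)$, and the monomials in $t$ are all eigenvectors for $\mu_m^{d+2}$. So $R_0$, being the coefficient of a single monomial, is an eigenvector. Therefore $Q^+$ is stable under this group, and $Q^+=Q_{I^+}$ for a balanced $I^+$.
\end{proof}

Only finitely many pairs $(\gamma,\nu)$ occur in \eqref{E:leading}, and no prime enters their definition.

\section{Proof of the main theorems}\label{S:proof}

\subsection{The slopes of a packet}

\begin{proof}[Proof of Theorem \ref{T:packet}]
Let $\mathbf W$ be the ring of Witt vectors of $\overline\F_p$, with Frobenius $\sigma$, and embed $K$ in $\mathbf W[1/p]$. Take $p>\max(m,d)$ so large that the $e_u$ form an integral basis near $a^0$ adapted to the Hodge filtration. Assume also that, for every $k$, each $\gamma$ in \eqref{E:leading} is a $p$-adic unit and each $\nu$ is less than $p$.

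Crystalline Frobenius $\varphi$ is semilinear, and it maps $\cH_r$ to $\cH_{pr}$. Let $N(k)$ be the sum of the $k$ smallest slopes of $(\cH_1,\varphi^e)$ at the generic point of $U\bmod p$, divided by $e$. We claim that
\begin{equation}\label{E:claim}
N(k)=\frac1e\sum_{i=0}^{e-1}\eta_{p^i}(k)\qquad(0\le k\le\rho).
\end{equation}
The generic polygon is attained on a dense open set \cite[2.3]{Kat79}. If $u$ is the $k$-th element of $P$, then $\eta_r(k)-\eta_r(k-1)=w(r*u)+c_r$. So \eqref{E:claim} and \eqref{E:shift} imply the theorem.

\emph{The lower bound.} We use Mazur's theorem \cite{Maz73}. For a smooth hypersurface of dimension $d<p$ over the Witt vectors of a perfect field, $\varphi$ is divisible by $p^i$ on $\Fil^i$, and its elementary divisors are given by the Hodge numbers. Thus at every point $\bigwedge^k\varphi$ is divisible by $p^{\eta_r(k)}$ on $\bigwedge^k\cH_r$. This gives the inequality $\ge$ in \eqref{E:claim}.

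At the Fermat point $\varphi(e_u)$ is a multiple of $p^{\eta(u)}e_{\fr{pu}}$. The same holds for every eigenline in $H^d(X_{a^0})$. Comparing with the order of the determinant, we get
\begin{equation}\label{E:fermat}
\varphi(e_u)=\epsilon_u\,p^{\eta(u)}e_{\fr{pu}}\quad\text{at }a^0,\qquad\epsilon_u\in\mathbf W^* .
\end{equation}
The endpoint of the Newton polygon is constant in the family, so \eqref{E:claim} holds for $k=\rho$.

If the groups $G_r$ are finite, the right side of \eqref{E:claim} is linear in $k$ by Proposition \ref{P:blocks}, and the convexity of $N$ finishes the proof. Otherwise the right side is linear between consecutive multiples of $b$. By convexity we may then assume that $b$ divides $k$.

\emph{Frobenius along a curve.} Pull the family back to $\mathbf W[[s]]$ by $t_j=s^{n_j}$, and lift Frobenius by $s\mapsto s^p$. Newton polygons rise under specialization, so it suffices to attain the lower bound at the generic point of $\overline\F_p[[s]]$.

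Apply Mazur's theorem over the perfection of $\overline\F_p((s))$, sending $s$ to its Teichm\"uller lift. It shows that the matrix of $\varphi:\cH_r\to\cH_{pr}$ has the form
\[
\Phi_r(s)=\Psi_r(s)\,\mathrm{diag}(p^{\eta(u)}),
\]
where $\Psi_r$ has entries in $\mathbf W[[s]]$. Since $\varphi$ is horizontal, $\Phi_r(s)Y_r^\sigma(s^p)=Y_{pr}(s)\Phi_r(0)$. As $Y_r^\sigma(s^p)\equiv1\bmod s^p$, we obtain
\begin{equation}\label{E:congruence}
\Psi_r(s)\equiv Y_{pr}(s)\Psi_r(0)\pmod{s^p}
\end{equation}
in $\mathbf W[1/p][[s]]$. By \eqref{E:fermat}, $\Psi_r(0)e_u=\epsilon_ue_{\fr{pu}}$.

Let $\theta_r$ be the reduction modulo $p$ of $p^{-\eta_r(k)}\bigwedge^k\varphi$. On coordinate vectors $x$ over $\overline\F_p[[s]]$ it is given by
\[
\theta_r(x)={\textstyle\bigwedge^k}\Psi_r(s)\cdot(\Pi_rx)^{(p)},
\]
where $(p)$ raises each coordinate to the $p$-th power. A crystal has a slope zero exactly when its Frobenius is not nilpotent modulo $p$. So the lower bound is attained if no composite $\theta_{p^i}\circ\dots\circ\theta_p\circ\theta_1$ is zero.

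\emph{Iteration.} Call a vector $x$ in $\bigwedge^k\cH_r\bmod p$ \emph{good} if
\[
\Pi_rx=s^h\bigl(\alpha e_I+O(s)\bigr)
\]
for some $h\ge0$, some $\alpha\in\overline\F_p^*$ and some balanced $I$. Good vectors exist, since $e_{I^+}$ in \eqref{E:leading} is one. If $x$ is good, then $(\Pi_rx)^{(p)}=s^{ph}(\alpha^pe_I+O(s^p))$. The set $I'=\fr{pI}$ is balanced. By \eqref{E:congruence}, and by \eqref{E:leading} applied to $I'$,
\[
\Pi_{pr}\theta_r(x)=s^{ph}\bigl(\alpha'\gamma\,s^\nu e_{I'^+}+O(s^{\nu+1})+O(s^p)\bigr)
\]
with $\alpha'\ne0$. Since $\gamma$ is a unit and $\nu<p$, the vector $\theta_r(x)$ is good. Good vectors are nonzero, so no composite vanishes. This proves \eqref{E:claim}.
\end{proof}

\subsection{The generic polygon and the ordinary primes}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $p$ large and $a$ in the intersection of the finitely many open sets given by Theorem \ref{T:packet}. If $S$ has components $S_l$, then $B_S\cap\beta=\prod_l(B_{S_l}\cap\beta_l)$ and $s_p(u)=\sum_ls_p(u^{(l)})$. By \eqref{E:kunneth}, the slopes of $E_S(\beta)$ are therefore the numbers $s_p(u)$, $u\in B_S\cap\beta$, for every $S$. The sets $B_S\cap\beta$ with $\beta\subseteq\Z^n$ partition $\Bx(\delta)$. Now apply \eqref{E:factor}.
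\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ordinary}]
The restriction of a generic $f$ to a facet $\delta$ is generic with support $J\cap\delta$. By Theorems \ref{T:basic}(2) and \ref{T:main}, a large $p$ is ordinary if and only if, for every $\delta$, the multisets $\{s_p(u)\}$ and $\{w(u)\}$ indexed by $\Bx(\delta)$ agree. The number $s_p(u)$ is the mean of $w$ over the orbit of $u$ under $p*$. Hence $\sum s_p(u)^2\le\sum w(u)^2$, with equality only if $w$ is constant on every orbit. Conversely, if it is constant on every orbit, then $s_p=w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:modulus}]
If $r\equiv1\bmod I(J)$ and $u\in\Z^n\cap B_S$, then $(r-1)u\in\Z J_S$. So $r*u=u$ by Lemma \ref{L:action}. This proves the first assertion.

Under the generation hypothesis, a lattice point of $\R\tau$ with integral weight lies in $\Z(J\cap\tau)$. So $w$ embeds $(\Z^n\cap\R\tau)/\Z(J\cap\tau)$ in $\frac1{D(\Delta)}\Z/\Z$, and $I(J)$ divides $D(\Delta)$. Conversely, $w(p*u)\equiv p\,w(u)\bmod\Z$. So a large ordinary prime is congruent to $1$ modulo $D(\Delta)$.
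\end{proof}

\begin{proof}[Proof of Corollary \ref{C:hyper}]
The nontrivial factor $P_f$ in (1) satisfies
\[
L^*(x_0f,T)^{(-1)^n}=(1-T)P_f(qT),
\]
so (1) is Theorem \ref{T:main} for $x_0f$. For (2), take $S=\{1,\dots,n\}$. By Lemma \ref{L:proj} the primitive cohomology, twisted by $-1$, has the same eigenvalues as the sum of the $E_S(\beta)$ with $w(\beta)\subseteq\Z$. The slopes of these spaces were found in the proof of Theorem \ref{T:main}.
\end{proof}

\subsection{The sign obstruction}

\begin{proof}[Proof of Proposition \ref{P:sign}]
The vertices are $v_1=(3,0)$ and $v_2=(1,3)$. The lattice points of their cone are generated by $(1,0),(1,1),(1,2),(1,3)$. The weights of the nine points of the box, which are the Hodge slopes, are
\[
0,\ \tfrac13,\ \tfrac23\quad\text{on the boundary},\qquad
\tfrac59,\ \tfrac79,\ \tfrac89,\ \tfrac{10}9,\ \tfrac{11}9,\ \tfrac{13}9\quad\text{in the interior}.
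\]
Take $m=9$. The substitution of Section \ref{S:fermat} turns $f$ into
\[
F=y_1^9+y_2^9+a_0y_1^3+a_1y_1^2y_2^3+a_2y_1y_2^6 .
\]
Its leading form is smooth. By \cite[3.7.3]{Del80}, the spaces $E=H^2_c(\A^2,\mathcal L_\psi(F))^\Gamma$ form a lisse sheaf on the coefficient space $\A^3_{\F_p}$, pure of weight $2$. Its rank is $6$, as one sees at $a=0$. The first identity in \eqref{E:factor} does not require homogeneity, so the slopes of $E$ are among those of $\NP(f)$.

Since $F(-y)=-F(y)$, all Frobenius traces on $E$ are real. So the determinant at a point over $\F_q$ is $\pm q^6$. The sign is a character of order at most $2$ of $\pi_1(\A^3_{\F_p})$. It is geometrically trivial because $p$ is odd.

We compute the sign at $a=0$. Since $p\equiv-1\bmod9$, the Frobenius of $\F_p$ interchanges the six eigenlines in three pairs. Its square acts on each line by a product of two Gauss sums over $\F_{p^2}$, whose characters are nontrivial of odd order dividing $p+1$. Each such Gauss sum equals $p$ \cite[Theorem 5.16]{LN97}. So each pair has eigenvalues $\pm p$, and the determinant is $-p^6$.

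Consequently the determinant is $-q^6$ at every point over $\F_q$ when $q$ is an odd power of $p$. The eigenvalues have absolute value $q$, and the nonreal ones occur in conjugate pairs. So $-q$ is an eigenvalue, and $1$ is a slope. Points of odd degree are Zariski dense, so $1$ is also a slope of the generic polygon. Every Hodge slope differs from $1$ by at least $\frac19$, so neither polygon converges to the Hodge polygon.
\end{proof}

\end{document}
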